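\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kint}{\mathop{\rlap{\,--}\!\int}\nolimits}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Tug-of-war with a Robin boundary condition]{Optimal regularity, uniqueness and convergence rates for tug-of-war games with a Robin boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the shrinking tug-of-war game associated with the Robin problem for the normalized $p$-Laplacian, $2\le p<\infty$, in a $C^{1,1}$-domain. We find the optimal modulus of continuity of the value functions up to the boundary: it is log-Lipschitz in terms of the supremum of the data, and Lipschitz for Dini continuous data. We prove a comparison principle for the Robin problem, which settles the question of uniqueness and gives convergence of the whole family of value functions. For Lipschitz data the error is $O(\eps^\sigma)$ for every $\sigma<1$, with no assumption on critical points, and no exponent above $1$ is possible.
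\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded $C^{1,1}$-domain with outward normal $\n$, and let $\gamma>0$ and $2\le p<\infty$. This paper deals with the Robin problem
\begin{equation}\label{pde}
\begin{cases}
\Delta_p^Nu:=\Delta u+(p-2)|Du|^{-2}\ip{D^2u\,Du}{Du}=0&\text{in }\Omega,\\
\ip{\n}{Du}+\gamma u=\gamma G&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and with its approximation by the dynamic programming principle (DPP)
\begin{equation}\label{dpp}
u_\eps=\big(1-(1-\alpha)\gamma s_\eps\big)M_\eps u_\eps+(1-\alpha)\gamma s_\eps G\quad\text{in }\Ob.
\end{equation}
Here $\alpha=\frac{4(p-2)}{4p+n-6}$, the weight $s_\eps$ is defined in \eqref{defs}, and
\[
M_\eps u(x)=\frac\alpha2\Big(\max_{\overline B_{r_x}(x)}u+\min_{\overline B_{r_x}(x)}u\Big)+(1-\alpha)\kint_{B_\eps(x)\cap\Omega}u\,dy,
\]
with $r_x=\min\{\eps/2,\dist(x,\partial\Omega)\}$. The function $u_\eps$ is the value of a tug-of-war game with noise whose steps shrink near the boundary.

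For $p=2$, the DPP is due to Lewicka and Peres \cite{LP1,LP2}. They proved convergence, and asymptotic H\"older continuity up to the boundary with every exponent below one. Han \cite{Han1} introduced the game for $p>2$. For $G\in C^1$, the main theorem of \cite{Han1} states that \eqref{dpp} has a unique solution, that its oscillation at scale $\delta\gg\eps$ near the boundary is at most $C\|G\|_\infty\delta^{\sigma/2}$ for a Krylov--Safonov exponent $\sigma\in(0,1)$, and that a subsequence converges to a viscosity solution of \eqref{pde}. Uniqueness for \eqref{pde} is left open in \cite[Remark 5.3]{Han1}. The sequel \cite{Han2} obtains H\"older estimates and convergence results for a different game when $1<p<2$. Uniqueness is not routine for $p\ne2$: the boundary condition is not the variational one, and the equation has no zeroth order term and is discontinuous at critical points.

We prove the following.

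\begin{theorem*}
Let $G\in C(\Ob)$, and let $\omega$ be a concave nondecreasing function with $|G(x)-G(y)|\le\omega(|x-y|)$. Let $u_\eps$ solve \eqref{dpp}, $0<\eps<\eps_0$. The constants $\eps_0$ and $C$ depend only on $n,p,\gamma,\Omega$, and $C_\sigma$ also on $\sigma,\sigma_0$.
\begin{enumerate}
\item[(i)] For all $x,y\in\Ob$ with $t:=|x-y|+\eps\le1$,
\begin{equation}\label{modulus}
|u_\eps(x)-u_\eps(y)|\le Ct\Big(\|G\|_\infty+\int_t^1\frac{\omega(s)}s\,ds\Big).
\end{equation}
In particular, $|u_\eps(x)-u_\eps(y)|\le C\|G\|_\infty\,t\log(e/t)$, and this modulus is optimal. If $G$ is Lipschitz, then $|u_\eps(x)-u_\eps(y)|\le C\|G\|_{C^{0,1}}|x-y|$ for all $x,y\in\Ob$.
\item[(ii)] Every viscosity subsolution of \eqref{pde} lies below every viscosity supersolution. There is exactly one viscosity solution $u$, and $u_\eps\to u$ uniformly on $\Ob$ as $\eps\to0$.
\item[(iii)] If $G\in C^{0,\sigma_0}(\Ob)$ and $0<\sigma<\sigma_0\le1$, then
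\[
\|u_\eps-u\|_{L^\infty(\Omega)}\le C_\sigma\|G\|_{C^{0,\sigma_0}}\,\eps^\sigma.
\]
In every domain this fails for $\sigma>\sigma_0$.
\end{enumerate}
\end{theorem*}

Only the values of $G$ within distance $\eps$ of $\partial\Omega$ enter \eqref{dpp}, so data given on a boundary strip may simply be extended. The estimates in (i) improve the boundary modulus of \cite{LP2} even for $p=2$. We do not decide the endpoint $\sigma=\sigma_0$ in (iii), and we do not treat the oblique games of \cite[Section 6]{Han1} or the games of \cite{Han2}.

Part (i) is proved in Section \ref{sec:reg} by doubling the variables. The method goes back to Ishii and Lions \cite{IL}. See \cite{BD} for Neumann problems, and \cite{LuP1,ALPR} for the couplings used with games in the interior.

Parts (ii) and (iii) follow from a single estimate, proved in Section \ref{sec:conv}. For the Dirichlet problem, Peres and Sheffield \cite{PS} compared the game value with a solution whose gradient does not vanish, and Luiro and Parviainen \cite{LuP2} obtained a rate without this assumption for a walk with prescribed strategies. The difficulty is that the DPP is quantitatively consistent only away from critical points. We show that a suitable sup-convolution of $u$ can touch $u_\eps$ only far from them. We borrow the use of sup-convolutions for difference equations from \cite{AS}, convolutions of variable size from \cite{Caf}, the perturbation $\Delta_pu=\lambda$ from \cite{JLM}, and the regularity of flat solutions from \cite{Sav}. The optimality statements are proved in Section \ref{sec:opt}.

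\section{Preliminaries}

\subsection{Notation and geometry}
We write $d$ for the signed distance to $\partial\Omega$, positive in $\Omega$. Near $\partial\Omega$ we let $\pi x$ be the nearest boundary point and put $\n(x)=\n(\pi x)$. With $d_x=\min\{1,d(x)/\eps\}$,
\begin{equation}\label{defs}
s_\eps(x)=\frac{|B_1^{n-1}|}{(n+1)|B_1\cap\{y_n<d_x\}|}\,\eps(1-d_x^2)^{\frac{n+1}2}.
\end{equation}
Thus $0\le s_\eps\le C\eps$, $s_\eps=0$ where $d\ge\eps$, $s_\eps\ge c\eps$ where $d\le\eps/2$, and $s_\eps$ is Lipschitz uniformly in $\eps$. By \cite[Lemmas 2.3 and 2.4]{LP1},
\begin{equation}\label{moments}
\begin{gathered}
|B_\eps(x)\setminus\Omega|\le C\eps^{n-1}s_\eps(x),\\
\kint_{B_\eps(x)\cap\Omega}(y-x)\,dy=-s_\eps(x)\n(x)+O(\eps s_\eps(x)),\\
\kint_{B_\eps(x)\cap\Omega}(y-x)\otimes(y-x)\,dy=\frac{\eps^2}{n+2}I+O(\eps s_\eps(x)).
\end{gathered}
\end{equation}

For $|\nu|\le1$ put $L_\nu\phi=\Delta\phi+(p-2)\ip{D^2\phi\,\nu}{\nu}$. Fix $k=n+p$, so that $L_\nu|x|^{-k}\ge|x|^{-k-2}$. Let $\Omega$ have interior and exterior tangent balls of radius $2\rho$. For $x_0\in\partial\Omega$, the function $b_{x_0}(y)=1-\rho^k|y-x_0-\rho\n(x_0)|^{-k}$ satisfies
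\begin{equation}\label{barrier}
c|y-x_0|^2\le b_{x_0}(y)\le C|y-x_0|,\qquad L_\nu b_{x_0}\le-c\qquad\text{in }\Ob.
\end{equation}

\subsection{Viscosity solutions}
\begin{definition}
A lower semicontinuous $z:\Ob\to\R$ is a viscosity supersolution of \eqref{pde} if, whenever a smooth $\phi$ touches $z$ from below at $y\in\Ob$, either $L_\nu\phi(y)\le0$ for some $|\nu|\le1$ with $D\phi(y)=|D\phi(y)|\nu$, or $y\in\partial\Omega$ and $\ip{\n}{D\phi}+\gamma z\ge\gamma G$ at $y$. We call $z$ a subsolution if $-z$ is a supersolution for $-G$, and a solution if it is both.
\end{definition}

At a boundary point the second alternative always holds. Indeed, $\phi-\mu b_y+Kb_y^2$ touches $z$ from below near $y$ for every $\mu>0$, and it violates the first alternative when $K$ is large. Then we let $\mu\to0$. The same argument applies to Pucci inequalities with a Neumann condition.

\subsection{Known estimates}
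Let $\mathcal M^\pm$ be the Pucci operators with constants $1$ and $p-1$, and let $\Delta_pw=\operatorname{div}(|Dw|^{p-2}Dw)$. Besides Schauder estimates, the strong maximum principle and Hopf's lemma, we use the following facts. Here $\lambda\ge0$ is a constant and $\alpha_0=\alpha_0(n,p)\in(0,1)$.
\begin{itemize}
\item[(P1)] Viscosity solutions of $\Delta_p^Nw=0$ are weak solutions of $\Delta_pw=0$. A weak solution of $\Delta_pw=\lambda$ satisfies $\Delta_pw\ge\lambda$ and $\mathcal M^+(D^2w)\ge0$ in the viscosity sense \cite{JLM}.
\item[(P2)] If $\Delta_pw=\lambda$ in $B_{2r}$ and $A=\osc_{B_{2r}}w$, then $\lambda r^p\le CA^{p-1}$, by comparison with a radial solution. Hence $r\|Dw\|_{L^\infty(B_r)}+r^{1+\alpha_0}[Dw]_{\alpha_0;B_r}\le CA$ \cite{DiB}.
\item[(P3)] If $\mathcal M^-(D^2V)\le0\le\mathcal M^+(D^2V)$ in $B_{2r}\cap\Omega$, $r$ is small, and $V$ has Neumann datum $g$ on $B_{2r}\cap\partial\Omega$, then $r^{\alpha_0}[V]_{\alpha_0;B_r\cap\Omega}\le C(\osc V+r\|g\|_\infty)$. For constant $\nu$, solutions of $L_\nu V=0$ in a half-ball with zero Neumann datum satisfy $C^2$-estimates up to the flat boundary \cite[Theorems 1.1 and 1.3]{LZ}.
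\end{itemize}

\section{Existence and consistency of value functions}

The next lemma is essentially contained in \cite[Section 3]{Han1}. We include a short proof.

\begin{lemma}\label{exist}
For small $\eps$, \eqref{dpp} has exactly one solution in $C(\Ob)$. The map $G\mapsto u_\eps$ is monotone and commutes with adding and multiplying by constants. In particular, it is $1$-Lipschitz in the supremum norm.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{dpp} defines a monotone map $\mathcal T$ of $C(\Ob)$ into itself. Set $e_0=1$ and
\[
e_{j+1}(x)=\big(1-(1-\alpha)\gamma s_\eps(x)\big)\Big(\alpha+(1-\alpha)\kint_{B_\eps(x)\cap\Omega}e_j\Big).
\]
By induction $|\mathcal T^ju-\mathcal T^jv|\le e_j\|u-v\|_\infty$. The functions $e_j\le1$ are continuous, and $e_j<1$ on $\{d<j\eps\}$. So a power of $\mathcal T$ is a contraction, and all assertions follow.
\end{proof}

The following notion lets us treat value functions and viscosity supersolutions together. In it, $\|\cdot\|$ is the supremum norm on $B_\eps(y)$, and $C_0=C_0(n,p,\gamma,\Omega)$ is a large constant.

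\begin{definition}\label{epssuper}
A lower semicontinuous $z:\Ob\to\R$ is an $\eps$-supersolution if, whenever $y\in\Ob$, $\phi\in C^3(\overline B_\eps(y))$, and $z-\phi$ attains its minimum over $\overline B_\eps(y)\cap\Ob$ at $y$, one of the following holds at $y$:
\begin{enumerate}
\item[(a)] $L_\nu\phi\le C_0\eps\|D^3\phi\|$ for some $|\nu|\le1$ with $\big|D\phi-|D\phi|\nu\big|\le C_0\eps\|D^2\phi\|$;
\item[(b)] $d(y)<\eps$ and $\ip{\n}{D\phi}\ge\gamma(G-z)-C_0\eps(|D\phi|+\|D^2\phi\|)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{consist}
The function $u_\eps$ and all viscosity supersolutions of \eqref{pde} are $\eps$-supersolutions. If $\eps_i\to0$ and $u_{\eps_i}\to u$ uniformly, then $u$ is a viscosity solution.
\end{lemma}

\begin{proof}
For viscosity supersolutions the first assertion is clear. For $u_\eps$ we may assume $\phi(y)=u_\eps(y)$. Let $y-r_y\nu$ minimize $\phi$ on $\overline B_{r_y}(y)$. Then $\max\phi+\min\phi\ge\phi(y+r_y\nu)+\phi(y-r_y\nu)$. If $r_y=\eps/2$, then $D\phi=|D\phi|\nu$ at the minimum point, so $\nu$ is admissible in (a). By \eqref{moments} and the choice of $\alpha$,
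\begin{align*}
M_\eps\phi-\phi\ge{}&-(1-\alpha)s_\eps\ip{\n}{D\phi}-C\eps s_\eps(|D\phi|+\|D^2\phi\|)\\
&+\tfrac{1-\alpha}{2(n+2)}\eps^2\big(L_\nu\phi-C\eps\|D^3\phi\|\big)
\end{align*}
at $y$. If $r_y<\eps/2$, then $s_\eps\ge c\eps$ and the same holds without the second line. On the other hand, \eqref{dpp} gives
\[
(1-\alpha)\gamma s_\eps(u_\eps-G)\ge\big(1-(1-\alpha)\gamma s_\eps\big)(M_\eps\phi-\phi).
\]
So if (a) fails, then $s_\eps(y)>0$, and division by $s_\eps(y)$ gives (b). The last assertion follows by passing to the limit in (a) and (b) near a strict minimum of $u-\phi$, and doing the same for $-u$.
\end{proof}

\section{Regularity of the value function}\label{sec:reg}

We derive the estimates in part (i) from an estimate for a DPP of Neumann type.

\begin{proposition}\label{neumann}
Let $u,g\in C(\Ob)$ satisfy $u=M_\eps u+(1-\alpha)s_\eps g$, $|u|\le1$ and $|g|\le2\gamma$. Let $\varpi:(0,\infty)\to(0,4\gamma]$ be concave and nondecreasing, and suppose $|g(x)-g(y)|\le\varpi(t)$ whenever $t\ge\max\{|x-y|,\eps\}$. Put $I(t)=1+\int_t^1\varpi(s)s^{-1}ds$. Then $|u(x)-u(y)|\le CtI(t)$ for $t=|x-y|+\eps\le1$.
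\end{proposition}

\begin{proof}
\emph{Step 1: the comparison function.} Replacing $\varpi(t)$ by a smooth average of $\varpi(st)$ over $1<s<2$, we may assume $t|\varpi'|+t^2|\varpi''|\le C\varpi$. We shall choose large constants $K,K_1,N,1/t_0,L$, in this order. Until Step 3, $C$ and $c$ do not depend on them. On $[N\eps/2,2t_0]$ define $\Phi$ and $w$ by $\Phi(N\eps/2)=0$ and
\[
\Phi'(t)=\Big(L+K_1\int_t^1\frac{\varpi(s)}s\,ds\Big)e^{K_1(\eps/t-t)},\qquad w(t)=\varpi(t)+\Big(t+\frac\eps t\Big)\Phi'(t).
\]
The choice of $N,t_0,L$ puts the exponential in $[\frac12,2]$ and makes $w/\Phi'$ as small as we wish. Differentiating, we find
\begin{equation}\label{Phi}
\Phi''\le-\frac{K_1w}{2t},\qquad Kw+t|\Phi''|+t^2|\Phi'''|\le\Phi',\qquad t|w'|+t^2|w''|\le Cw.
\end{equation}
Extend $g$ outside $\Omega$ by $g\circ\pi$, and extend $\n$ to a bounded Lipschitz field. Let $F(x,t)$ be the mollification of $g\n$ at scale $t$. Then $|F|\le C$, $|D^iF|\le Cwt^{-i}$ for $i=1,2$, and $F(x,t)$ is within $Cw$ of $g\n$ on $\overline B_t(x)$. With $t=|x-y|$ and $\chi(s)=(1-s)_+^3$, put
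\[
f(x,y)=\Phi(t)+\ip{F(x,t)}{x-y}+Ktw(t)\Big(\chi\Big(\frac{d(x)}t\Big)+\chi\Big(\frac{d(y)}t\Big)\Big).
\]
The difference $f-\Phi(t)$ is at most $t\Phi'/4$ in modulus. It is $C^{1,1}$, with second derivatives bounded by $CKw/t$. Let $m$ be the maximum of $u(x)-u(y)-f(x,y)$ over $x,y\in\Ob$ with $N\eps/2\le t\le2t_0$.

\emph{Step 2: the maximum is not attained with $N\eps\le t\le t_0$.} Suppose it is attained at such a pair $(x,y)$. Write $e=(x-y)/t$, $s_x=s_\eps(x)$, $s_y=s_\eps(y)$, $P=D_xf$ and $P'=-D_yf$. For a number $\lambda=\Phi'+O(Kw)>0$,
\begin{align*}
P&=\lambda e+F-Kw\chi'(d(x)/t)\n(x)+O(w),\\
P'&=\lambda e+F+Kw\chi'(d(y)/t)\n(y)+O(w).
\end{align*}
So $|P|$ and $|P'|$ are comparable to $\Phi'$, and $|P-P'|\le CKw$. If $s_x>0$, then $d(x)<\eps$ and $\ip{e}{\n(x)}\ge-C(t+\eps/t)$. Likewise $\ip e{\n(y)}\le C(t+\eps/t)$ if $s_y>0$. In these two cases we get, respectively,
\begin{equation}\label{push}
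\ip P{\n(x)}-g(x)\ge(K-C)w,\qquad g(y)-\ip{P'}{\n(y)}\ge(K-C)w.
\end{equation}

For $|a|,|b|\le\eps$ write
\[
\delta f(a,b):=f(x+a,y+b)-f(x,y)=\ip Pa-\ip{P'}b+\mathcal R(a,b).
\]
By \eqref{Phi}, $|\mathcal R|\le C\eps^2\Phi'/t\le C\eps w$. Moreover, if $\perp$ denotes the component orthogonal to $e$,
\begin{equation}\label{rem}
\mathcal R(a,b)\le\tfrac12\Phi''\ip{a-b}e^2+\frac{\Phi'}{2t}|(a-b)^\perp|^2+\frac{CK\eps^2w}t.
\end{equation}
By maximality, $\delta f$ bounds the corresponding increment of $u(x)-u(y)$ from above.

We first treat the noise. By \eqref{moments}, the uniform distributions on $B_\eps(x)\cap\Omega$ and $B_\eps(y)\cap\Omega$ have a coupling within total variation distance $C(s_x+s_y)/\eps$ of the mirror coupling, in which $a$ is uniform in $B_\eps$ and $b=a-2\ip ae e$. Using \eqref{moments}, \eqref{Phi}, \eqref{push} and \eqref{rem}, we obtain
\begin{equation}\label{noise}
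\begin{split}
&\kint_{B_\eps(x)\cap\Omega}u-\kint_{B_\eps(y)\cap\Omega}u-u(x)+u(y)+s_xg(x)-s_yg(y)\\
&\qquad\le-(K-C)(s_x+s_y)w-(cK_1-CK)\eps^2w/t.
\end{split}
\end{equation}

Next we treat the tug-of-war. Let $J$ be the value of $\max u+\min u-2u$ at $x$ minus its value at $y$, the extrema being those in $M_\eps$. We claim that
\begin{equation}\label{tug}
J\le C(s_x+s_y)w+CK\eps^2w/t.
\end{equation}
Let $x+a$ maximize $u$ on $\overline B_{r_x}(x)$, and let $y+b$ minimize $u$ on $\overline B_{r_y}(y)$. Put $\nu=P/|P|$, $\nu'=P'/|P'|$ and $\Delta=(r_x-\ip a\nu)+(r_y+\ip b{\nu'})$. Both brackets are nonnegative. Pairing each maximum with the minimum at the other point gives
\[
J\le\delta f(a,b)+\delta f(-r_x\nu,r_y\nu')\le-c\Phi'\Delta+C\eps^2\Phi'/t.
\]
If $\min\{r_x,r_y\}<\eps/2$, then $s_x+s_y\ge c\eps$ and \eqref{tug} follows. We may therefore assume $r_x=r_y$, and also $\Delta\le C\eps^2/t$, since otherwise $J\le0$. Let $\mathcal O$ be a rotation with $\mathcal O\nu=\nu'$ and $|\mathcal O-I|\le CKw/\Phi'$. Now we pair the two maxima and the two minima. By \eqref{rem},
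\begin{align*}
J&\le\delta f(a,\mathcal Oa)+\delta f(\mathcal O^{-1}b,b)\\
&\le(|P|-|P'|)\big(\ip a\nu+\ip b{\nu'}\big)+CK\eps^2w/t.
\end{align*}
Since $|\ip a\nu+\ip b{\nu'}|\le\Delta$, this proves \eqref{tug}.

By the equation for $u$, the sum of $\alpha J/2$ and $1-\alpha$ times the left-hand side of \eqref{noise} is zero. This contradicts \eqref{noise} and \eqref{tug} once $K$ and then $K_1$ are large.

\emph{Step 3: conclusion.} Let $D(s)=\max_{|x-y|\le s}|u(x)-u(y)|$. For $t\ge t_0$ we have $f\ge Lt_0/8>2$. So either $m\le0$, or the maximum is attained with $t<N\eps$. Since $\varpi$ is bounded, $|f|\le CtI(t)$, and $tI(t)\le CsI(s)$ for $t\le s$. It follows that
\begin{equation}\label{Ds}
D(s)\le D(N\eps)+CsI(s)\qquad\text{for }N\eps\le s\le2t_0.
\end{equation}

It remains to bound $D(N\eps)$. Let $0<|x-y|\le j\eps/100\le N\eps$. Put $\bar\n=\n(x)$ if $d(x)\le2N\eps$, and $\bar\n=0$ otherwise. For $|\zeta|<\eps/10$, the points
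\[
x-\tfrac\eps2\bar\n+\zeta\qquad\text{and}\qquad y-\tfrac\eps2\bar\n+\zeta+\min\{|x-y|,\eps/100\}\,e
\]
lie in $B_\eps(x)\cap\Omega$ and $B_\eps(y)\cap\Omega$, and their distance is at most $(j-1)\eps/100$. They carry a fixed fraction of the two averages. Hence
\[
D(j\eps/100)\le cD((j-1)\eps/100)+(1-c)D((N+2)\eps)+C\eps.
\]
Induction on $j$ gives $D(N\eps)\le(1-c')D((N+2)\eps)+C\eps$ with $c'>0$. Together with \eqref{Ds}, this yields $D(N\eps)\le C\eps I(\eps)$ and completes the proof.
\end{proof}

\begin{proof}[Proof of the estimates in part (i)]
Let $\|G\|_\infty=1$. Equation \eqref{dpp} has the form required in Proposition \ref{neumann}, with $g=\gamma(G-M_\eps u_\eps)=\gamma(G-u_\eps)+O(\eps)$. The choice $\varpi\equiv4\gamma$ gives the bound $Ct\log(e/t)\le Ct^{1/2}$. We may then take $\varpi(t)=\min\{4\gamma,\gamma\omega(t)+Ct^{1/2}\}$, which gives \eqref{modulus}.

Now let $\|G\|_{C^{0,1}}=1$. For a large $L$, suppose that $m=\max(u_\eps(x)-u_\eps(y)-L|x-y|)$ is positive. By \eqref{modulus}, it is attained with $|x-y|<\eps$. As in \cite{LA}, we use that $x\mapsto r_x$ is $1$-Lipschitz. The maximum in $M_\eps u_\eps(x)$ exceeds that in $M_\eps u_\eps(y)$ by at most $m+L(|x-y|+r_x-r_y)$. For the minima the bound is $m+L(|x-y|+r_y-r_x)$. The averages differ by at most
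\[
C\eps^{-1}|x-y|\osc_{B_{2\eps}(x)\cap\Omega}u_\eps\le C|x-y|.
\]
Since $s_\eps$ and $G$ are Lipschitz, \eqref{dpp} gives $m+L|x-y|\le\alpha(m+L|x-y|)+C|x-y|$. This is impossible if $(1-\alpha)L\ge C$.
\end{proof}

\section{Uniqueness and convergence as $\eps\to0$}\label{sec:conv}

By part (i) and the Arzel\`a--Ascoli lemma of \cite[Lemma 4.2]{MPR}, every sequence $\eps_i\to0$ has a subsequence along which $u_{\eps_i}$ converges uniformly. By Lemma \ref{consist} the limit solves \eqref{pde}. For now we assume $\|G\|_{C^{0,1}}\le1$ and fix one such limit $u$. Then $u$ and $g:=\gamma(G-u)$ have Lipschitz norm at most $C$. The main estimate of this section is the following.

\begin{theorem}\label{compare}
For every $\delta\in(0,1/100)$ there is $\eps_\delta>0$, depending only on $\delta,n,p,\gamma,\Omega$, such that $u\le z+3\eps^{1-34\delta}$ in $\Ob$ for every $\eps<\eps_\delta$ and every $\eps$-supersolution $z$.
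\end{theorem}

We first study a local situation in which $z$ lies above all the translates of a solution along a hyperplane and almost touches one of them.

\subsection{Contact configurations}
Fix $\eta\in(0,1)$, and put $\theta=\eps^\eta$ and $\beta=1-\eta/10$. Constants may depend on $\eta$ and on the constants in the hypotheses, but never on $\eps$ or $z$. We take $\eps$ small, and $o(\cdot)$ refers to $\eps\to0$, uniformly in everything else.

A \emph{configuration} consists of a point $y_*\in\Ob$, a unit vector $e$, a vector $\xi$, numbers $a,T,S$ with
\[
|\xi|\le a,\qquad\eps^8\le a\le\eps^{-1},\qquad\theta^{-50}\eps\le T\le S/100,\qquad S\le\theta^3,
\]
and a function $w$ on a set $\overline{\Omega'}$, such that
\begin{equation}\label{order}
z(y)\ge w(y+v)-\ip\xi v-a|v|^2/T
\end{equation}
for all $y\in B_S(y_*)\cap\Ob$ and $v\perp e$ with $|v|\le T$. We write
\[
t=\theta^7T,\qquad t_1=\theta^{20}T,\qquad Q=z-w\ge0,\qquad V(x)=w(x)-\ip\xi x,
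\]
and a prime on a vector denotes its component orthogonal to $e$. A configuration is required to be of one of two types.

\emph{Interior type.} Here $\Omega'=B_{2S}(y_*)\subset\Omega$, $\osc w\le C$, and $\Delta_pw=\lambda$ in $\Omega'$ for a constant $\lambda\ge0$.

\emph{Boundary type.} Here $\Omega'=\Omega-v_1$ with $|v_1|\le2T$, $w-u(\cdot+v_1)$ is constant, and we put $\lambda=0$. We require $d(y_*)\le t$, $a\le C$ and $S\le\theta^4a$. Moreover, there is a number $\mu\in(0,a]$ with $T=o(\mu)$ such that, for $y$ and $v$ as in \eqref{order},
\begin{equation}\label{bt}
\begin{gathered}
t_1/2\le d(y+v+v_1)-d(y)\le2t_1,\qquad w(y)\le u(y)-\mu,\\
|\n(y)-e|\le\theta^3,\qquad|g(y)-\ip\xi e|\le\theta^3a.
\end{gathered}
\end{equation}
In particular, the Neumann datum of $V$ on $\partial\Omega'\cap B_S(y_*)$ is $O(\theta^3a)$.

In the lemmas below, $y\in\Ob\cap B_{S/2}(y_*)$. We say that $w$ is \emph{regular at $(y,s)$} if $|DV|\le|\xi|/2$ and $[Dw]_\beta\le C_*as^{-\beta}$ on $B_s(y)\cap\overline{\Omega'}$, and
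\[
|D^iw(x)|\le C_*as^{-\beta}\min\{\dist(x,\partial\Omega'),s\}^{1+\beta-i},\qquad i=2,3,4,
\]
in $B_s(y)\cap\Omega'$. This property passes to smaller $s$. Since $\eps^{\beta-1}=\theta^{-1/10}$, for $s\ge\theta T$ it implies
\begin{equation}\label{der}
|D^iw|\le C\theta^{-1/10}as^{-1}\ell^{2-i}\quad\text{on }\overline B_\eps(y),\qquad\ell=\min\{d(y)+t_1,s\}.
\end{equation}

\begin{lemma}\label{flat}
Assume $|\xi|\ge ca$. There are $\delta_0,C_*>0$ such that $w$ is regular at $(y,s)$ whenever $s\le S/10$ and $\osc_{B_{2s}(y)\cap\Omega'}V\le\delta_0as$. The Neumann condition then holds pointwise on $B_s(y)\cap\partial\Omega'$.
\end{lemma}

\begin{proof}
Rescale so that $y=0$ and $s=|\xi|=1$. Away from $\partial\Omega'$, (P2) and interpolation show that $DV$ is small. The equation is then nondegenerate and Schauder estimates apply. If $\lambda=0$, they bound the derivatives of $w-l$ linearly by $\sup|w-l|$, for any affine $l$. Applying this on the balls $B_{\dist(x,\partial\Omega')/2}(x)$, we see that it suffices to find, for each $x_0\in\partial\Omega'\cap B_{3/2}$, an affine $l$ which satisfies the Neumann condition at $x_0$ and
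\begin{equation}\label{pointwise}
|Dl-\xi|\le C\delta_0,\qquad|w-l|\le C\delta_0|x-x_0|^{1+\beta}.
\end{equation}

After rescaling, the curvature of $\partial\Omega'$ and the Lipschitz constant of the Neumann datum of $V$ are $O(\theta^4)$. Build $b_{x_0}$ for the rescaled domain with $\rho=1$. By \eqref{barrier}, for large $C$ the functions $\pm V-C\delta_0b_{x_0}$ attain their maxima over $\overline B_{1/4}(x_0)\cap\overline{\Omega'}$ on $B_{1/4}(x_0)\cap\partial\Omega'$. So the Neumann datum of $V$ is $O(\delta_0)$. Changing $\xi$ by $O(\delta_0)$, we make it vanish at $x_0$.

We claim that there are $r,\delta'\in(0,1/4)$ with the following property. Suppose that $\frac12\le|Dl|\le2$, that $|w-l|\le\hat\delta\le\delta'$ in $B_1(x_0)\cap\Omega'$, and that the curvature is at most $\delta'$. Suppose also that the Neumann datum of $w-l$ is at most $\delta'\hat\delta$ in modulus. Then there is an affine $\tilde l$, with the same normal derivative at $x_0$, such that $|D\tilde l-Dl|\le C\hat\delta$ and $|w-\tilde l|\le r^{1+\beta}\hat\delta$ in $B_r(x_0)\cap\Omega'$.

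Indeed, as $\delta'\to0$, the functions $(w-l)/\hat\delta$ are precompact by (P3). Every limit solves $L_\nu V_\infty=0$ in a half-ball with zero Neumann datum, where $\nu=\lim Dl/|Dl|$. By (P3), it is within $Cr^2$ of its tangent plane in $B_r(x_0)$. So the claim holds if $Cr^2\le r^{1+\beta}/2$ and $\delta'$ is small.

We start with $\hat\delta=C\delta_0$ on $B_{1/4}(x_0)$ and iterate. At the $i$-th step, $\hat\delta$ has been multiplied by $r^{i\beta}$, while the curvature and the Neumann datum are $O(\theta^4r^i)$. Thus the hypotheses persist, and \eqref{pointwise} follows.
\end{proof}

Near contact forces flatness at a first, small scale.

\begin{lemma}\label{rigid}
Suppose $z(y)\le w(\hat y)+at$ for some $\hat y\in\overline{\Omega'}$ with $|\hat y-y|\le t$. Then there are $R\in[\theta T,\theta^{1/2}T]$ and $\zeta\in\R^n$ with
\[
\osc_{x\in B_{2R}(y)\cap\Omega'}\big(w(x)-\ip\zeta x\big)=o(1)(a+|\zeta|)R.
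\]
Moreover, either $d(y)>t$ and $\zeta=Dw(y)$, or the configuration is of boundary type, $\zeta=\xi$ and $\mu=o(a)$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any sequence of configurations with $\eps\to0$. Put $A(R)=aR+\sup_{B_R(y)\cap\Omega'}|w-w(y)|$, and let $R$ maximize $R^{-40/\eta}A(R)$ on $[\theta T,\theta^{1/4}T]$. On this interval $\eps^9\le A\le C/\eps$, so $R\le\theta^{1/2}T$. Define
\[
U_\eps(X)=\frac{w(y+RX)-w(y)}{A(R)},\qquad Z_\eps(X)=\frac{z(y+RX)-w(y)}{A(R)}.
\]
Then $|U_\eps|\le r^{40/\eta}$ on $B_r$ for $1\le r\le\theta^{-1/4}$. We rotate so that $e=e_n$. The rescalings of $\Ob$ and $\overline{\Omega'}$ converge to the same set $H=\{X_n\le b\}$, where $b=\lim d(y)/R\in[0,\infty]$. By (P2) and (P3), $U_\eps\to U$ locally uniformly, and in $C^1$ away from $\partial H$. Let $Z:H\to(-\infty,\infty]$ be the lower half-relaxed limit of $Z_\eps$. Put $\bar\xi=\lim R\xi/A(R)$, and in the boundary type put $\bar\mu=\lim\gamma\mu R/(2A(R))$.

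Since $t\ll R\ll T$, the hypothesis and \eqref{order} give
\[
Z(0)=U(0)=0,\qquad Z(X)\ge U(X+v)-\ip{\bar\xi}v\quad\text{for all }v\perp e.
\]
Also $\mathcal M^+(D^2U)\ge0$, and $\partial_nU=\bar\xi_n$ on $\partial H$. In the boundary type $A(R)\le CR=o(\mu)$, so \eqref{bt} gives $\gamma(G-z)\ge g+\gamma\mu/2$ wherever $X$ and $Z_\eps(X)$ stay bounded. As $\eps/R\to0$, Definition \ref{epssuper} yields
\[
\mathcal M^-(D^2Z)\le0,\qquad\partial_nZ\ge\bar\xi_n+\bar\mu\ \text{ on }\partial H
\]
in the viscosity sense.

Let $f(X_n)$ be the lower semicontinuous envelope of $\inf_{X'}(Z(X)-\ip{\bar\xi}X)$. Then $f(X_n)\ge U(X)-\ip{\bar\xi}X$ and $f(0)=0$. Being an infimum of supersolutions, $f$ satisfies $f''\le0$ in the viscosity sense, and $f'(b)\ge\bar\mu$ if $b<\infty$. In particular, $f$ is concave.

If $b>0$, a supporting line of $f$ at $0$ gives an affine function which lies above $U$ and touches it at the origin. By the strong maximum principle $U$ is affine, and we take $\zeta=Dw(y)$.

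If $b=0$, concavity and the boundary inequality give $f(X_n)\le\bar\mu X_n$. So $\ip{\bar\xi}X+\bar\mu X_n$ touches $U$ from above at $0$. The Neumann condition for $U$ forces $\bar\mu=0$, and then Hopf's lemma gives $U=\ip{\bar\xi}X$. We take $\zeta=\xi$.

In both cases $A(R)\le C(a+|\zeta|)R$, and the assertions follow.
\end{proof}

\begin{lemma}\label{pin}
If $Q(y)\le at$ and $w$ is regular at $(y,\theta T)$, then $|(DV)'|\le\theta^2a$ on $\overline B_\eps(y)$. If also $d(y)\le t$, then $|DV|\le\theta^2a$ there.
\end{lemma}

\begin{proof}
Apply \eqref{order} with $v$ of length $\theta^4T$ in the direction of $(DV(y))'$. This gives $|(DV(y))'|\le C(\theta^3+\theta^{3\beta})a$. If $d(y)\le t$, the Neumann condition at the nearest point of $\partial\Omega'$ and \eqref{bt} give $|\ip{DV(y)}e|\le C(\theta^3+\theta^{6\beta})a$. Finally, $DV$ oscillates by at most $\theta^3a$ on $B_\eps(y)$, and $3\beta>2$.
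\end{proof}

\subsection{Propagation of flatness}
We now pass from the scale $\theta T$ to almost the full size of the configuration.

\begin{proposition}\label{propagate}
Suppose $|\xi|\ge ca$, $Q(y_*)\le\theta^2at$ and $|DV(y_*)|\le\theta^2a$. Then $w$ is regular at $(y_*,\theta S/100)$. In the boundary type, moreover, $\mu\le aT/S$.
\end{proposition}

\begin{proof}
Let $\Lambda=\log^2(1/\eps)$, and let $\delta_1>0$ be a small constant. Put
\[
s_j=\theta^{1-j}T,\qquad\kappa_j=\delta_1^2\Lambda^{-(k+1)j},
\]
and let $J$ be the largest index with $s_J\le S/100$. Then $1\le J\le1/\eta$. So all the powers of $\Lambda$ below are negligible compared with any fixed power of $\theta$. Consider the compact sets
\[
E_j=\big\{x\in\Ob:\ |x-y_*|\le S/2-40s_j,\ \ Q(x)\le\kappa_jat,\ \ |DV(x)|^2\le\kappa_ja^2\big\}.
\]
We prove by induction that $w$ is regular at $(x,s_j)$ for every $x\in E_j$. Since $y_*\in E_J$, this gives the first assertion. For $j=0$ it follows from Lemmas \ref{rigid} and \ref{flat}.

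Assume the statement for some $j<J$. Fix $y\in E_{j+1}$ and put $s=8s_{j+1}$. In Steps 1--3 we suppose that there is a point $y_0$ with
\begin{equation}\label{hole}
y_0\in B_s(y),\qquad B_{s/\Lambda}(y_0)\cap E_j=\emptyset.
\end{equation}

\emph{Step 1: a test function.} Define
\[
\Psi(x)=\Big(\frac s{\Lambda|x-y_0|}\Big)^k-(2\Lambda)^{-k}+\Lambda^{-k-2}\Big(\frac{d(x)+t_1}s\Big)^{2-\beta},
\]
where the last term is omitted if $d(y)>10s$. With a small $c_0=c_0(n,p)$ and $\kappa=c_0\kappa_j/10$, define the Bernstein-type function
\[
\phi=w+\frac ta\Big(|(DV)'|^2-c_0\ip{DV}e^2\Big)+\kappa at\,\Psi.
\]
Let $E=E_j\cap\overline B_{3s}(y_0)$. Then $y\in E$, and $(z-\phi)(y)\le(2\kappa_{j+1}-\kappa\Lambda^{-k}/2)at<0$.

Consider a point of $\Ob\setminus E$ within distance $\eps$ of $E$. There $\Psi\le3$, and $|(DV)'|\le\theta^2a$ by Lemma \ref{pin}. Since $B_{4s}(y)$ lies in the ball defining $E_j$, one of three things holds at this point: $Q>\kappa_jat$, or $|DV|^2>\kappa_ja^2$, or its distance to $y_0$ exceeds $3s$. Accordingly, $(z-\phi)/(at)$ is at least
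\[
\kappa_j-\theta^4-3\kappa,\qquad c_0\kappa_j-2\theta^4-3\kappa,\qquad\text{or}\qquad c\kappa\Lambda^{-k}-\theta^4.
\]
All three numbers are positive. Hence a minimum point $x$ of $z-\phi$ on $E$ is also a minimum point on $\overline B_\eps(x)\cap\Ob$.

In $\Psi$ we now replace $d$ by the smooth function $\rho-|\cdot-\pi x+\rho\n(x)|$, which is at most $d$ and equals $d$ at $x$. Then $\phi$ is admissible at $x$ in Definition \ref{epssuper}. Let $\ell=\min\{d(x)+t_1,s_j\}$. By the induction hypothesis and \eqref{der},
\begin{equation}\label{phider}
\|D^2\phi\|\le\theta^{-14}\frac a{s_j},\qquad\|D^3\phi\|\le\theta^{-14}\frac a{s_j\ell},\qquad\text{while}\quad\eps\le\theta^{43}t.
\end{equation}
Direct differentiation gives, at $x$ and for all $|\nu|\le1$,
\begin{equation}\label{Psi}
\kappa L_\nu\Psi\ge\frac{\theta^3}{s_j\ell},\qquad|D\Psi|^2\le CL_\nu\Psi,\qquad|D\Psi|\le\frac{C\Lambda}s.
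\end{equation}
For the first inequality, note that the radial term contributes at least $c\Lambda^{-k}s^{-2}$ to $L_\nu\Psi$. If $\ell<s_j$, the last term is present and contributes at least $c\Lambda^{-k-2}\theta^{1/10}/(s\ell)$.

\emph{Step 2: alternative (a) fails at $x$.} Write $X=D^2w(x)$, $\nu_0=Dw/|Dw|$ and $f=\lambda|Dw|^{2-p}$, so that $L_{\nu_0}w=f$ and $0\le f\le C|X|$. Let $\Pi$ be the projection onto $e^\perp$. The equation determines $\ip{Xe}e$ from $f$ and the other entries of $X$, so
\begin{equation}\label{tang}
|X|\le C(|\Pi X|+f).
\end{equation}
Differentiating the equation gives $|L_{\nu_0}\partial_iw|\le C|X|^2/a$. If $\nu$ is as in (a), then
\begin{equation}\label{angle}
|\nu-\nu_0|\le C\big(\delta_1t|X|/a+\kappa t|D\Psi|+\eps\|D^2\phi\|/a\big)\le\theta^5.
\end{equation}
Consequently
\begin{align*}
L_\nu\phi\ge{}&f+\frac ta\Big(2|\Pi X|^2-2(p-1)c_0|X|^2-C\delta_1|X|^2\Big)\\
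&-C|\nu-\nu_0|\big(|X|+t|D^3w|\big)+\kappa at\,L_\nu\Psi.
\end{align*}
We have $tf/a=o(1)$. By \eqref{tang}, the first line on the right is therefore at least $c_1t|X|^2/a$ with $c_1=c_1(n,p)>0$, provided $c_0$ and then $\delta_1$ are small. By Young's inequality and \eqref{Psi},
\[
C\kappa t|D\Psi||X|\le\frac{c_1t}{2a}|X|^2+C\kappa^2at\,L_\nu\Psi.
\]
So the contributions to $|\nu-\nu_0||X|$ of the first two terms in \eqref{angle} are absorbed when $\delta_1$ is small. The remaining errors are $O(\theta^4at/(s_j\ell))$, by \eqref{der}, \eqref{phider} and \eqref{angle}. Thus
\[
L_\nu\phi\ge\frac{\theta^3at}{2s_j\ell}>C_0\eps\|D^3\phi\|.
\]

\emph{Step 3: alternative (b).} It follows that (b) holds. In particular, $d(x)<\eps$ and the configuration is of boundary type. At $x$ we have $z\le u-\mu+at$, so $\gamma(G-z)\ge g+\gamma\mu/2$. The Neumann condition at the nearest point of $\partial\Omega'$ gives
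\[
\ip{\n(x)}{Dw(x)}\le g(x)+CT+Ca(t_1/s_j)^\beta\le g(x)+o(\mu)+\theta at/s.
\]
By Lemma \ref{pin}, the gradient of the quadratic term in $\phi$ is at most $Ct\theta^2|X|\le C\theta^{9/10}at/s$. Using also \eqref{phider}, we deduce from (b) that
\begin{equation}\label{outcome}
\kappa at\,\ip{\n(x)}{D\Psi(x)}\ge\gamma\mu/4-\theta^{1/2}at/s.
\end{equation}

\emph{Step 4: the induction step.} Suppose $y_0$ satisfies \eqref{hole} and $d(y_0)\ge2s/\Lambda$. Then $\ip{x-y_0}{\n(x)}\ge d(y_0)-\eps-Cs^2\ge s/\Lambda$. Hence $\ip\n{D\Psi}\le-c\Lambda^{-k-1}/s$ at $x$, which contradicts \eqref{outcome}. We conclude that
\begin{equation}\label{dense}
\inf_{B_{s/\Lambda}(y_0)}|DV|\le\delta_1a\qquad\text{for all }y_0\in B_s(y)\text{ with }d(y_0)\ge2s/\Lambda.
\end{equation}

Let $M$ be a large constant and $r=Ms/\Lambda$. For $x\in B_{s/2}(y)\cap\overline{\Omega'}$, let $A(x)$ and $\tilde A(x)$ be the oscillations of $V$ on $B_r(x)\cap\Omega'$ and $B_{4r}(x)\cap\Omega'$. At points of $B_{2r}(x)$ with $d\ge M^{-\alpha_0/4}r$, (P2) and \eqref{dense} give
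\[
|DV|\le\delta_1a+CM^{-\alpha_0/2}\big(\tilde A(x)/r+a\big).
\]
In the remaining boundary strip we use (P3). The result is
\[
A(x)\le C\delta_1ar+CM^{-\alpha_0^2/4}\big(\tilde A(x)+ar\big).
\]
Since $\tilde A(x)\le C\sup_{B_{5r}(x)}A$, for large $M$ we get $A(x)\le C\delta_1ar+\frac12\sup_{B_{5r}(x)}A$, with $C$ independent of $M$. Starting in $B_{s/3}(y)$, we can iterate this $c\Lambda/M$ times. As $A\le C$, $ar\ge\eps^{10}$ and $\Lambda=\log^2(1/\eps)$, we find $A\le C\delta_1ar$ in $B_{s/3}(y)$. Summing along curves gives $\osc_{B_{s/4}(y)\cap\Omega'}V\le C\delta_1as$. For small $\delta_1$, Lemma \ref{flat} shows that $w$ is regular at $(y,s_{j+1})$. This completes the induction.

\emph{Step 5: the bound for $\mu$.} In the boundary type take $j=J-1$, $y=y_*$ and $y_0=y_*+se/2$. The ball $B_{s/\Lambda}(y_0)$ misses $\Ob$, so \eqref{hole} holds. From \eqref{outcome}, \eqref{Psi} and $s\ge c\theta S$ we obtain $\mu\le C\Lambda at/s\le aT/S$.
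\end{proof}

\subsection{The comparison estimate}

\begin{proof}[Proof of Theorem \ref{compare}]
\emph{Step 1: doubling the variables.} Let $q$ be an even integer with $6/\delta\le q-1\le7/\delta$. Let $\varkappa=\varkappa(n,p,q)\in(0,\frac12)$ be a small number, to be fixed in Step 4. Put
\[
\theta=\eps^\eta,\qquad\vartheta=\theta^{10},\qquad K=\vartheta^{-6-q/\varkappa},\qquad h=\eps^{1-30\delta},\qquad\mu=\eps^{1-34\delta},
\]
where $\eta$ is so small that $K\le\eps^{-\delta/2}$. In particular, $\theta^{100}\ge\eps^{\delta/2}$.

Let $\lambda=\eps^{3(p-1)}$, and let $u^\lambda\in C(\Ob)$ be the weak solution of $\Delta_pu^\lambda=\lambda$ with $u^\lambda=u$ on $\partial\Omega$. Then
\begin{equation}\label{lambda}
0\le u-u^\lambda\le C\lambda^{1/(p-1)}=C\eps^3.
\end{equation}
Indeed, since $p\ge2$, each function $v=(u-u^\lambda-l)_+$ with $l\ge0$ satisfies $\int|Dv|^p\le C\lambda\int v$, and Stampacchia's iteration applies.

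For $x_0\in\partial\Omega$ write $e=\n(x_0)$ and $v'=v-\ip vee$. Define
\begin{gather*}
N_{x_0}(v)=h^{1-q}\big(|v'|^q+\vartheta^{-q}\ip ve^q\big),\\
H_{x_0}=1+Kb_{x_0}+\eps^{2\delta}\log(1+d/\eps),\qquad W_{x_0}=H_{x_0}^\varkappa,
\end{gather*}
and
\[
m=\max\big\{u^\lambda(x)-z(y)-W_{x_0}(y)N_{x_0}(x-y):\ x,y\in\Ob,\ x_0\in\partial\Omega\big\}.
\]
By \eqref{lambda} it suffices to show that $m<2\mu$. Suppose $m\ge2\mu$. Let $(x_*,y_*,x_0)$ be a maximum point; if $x_*=y_*$, we take for $x_0$ a boundary point nearest to $y_*$. We drop the index $x_0$ and write
\begin{gather*}
v_0=x_*-y_*,\qquad N(v_0)=h^{1-q}\tau^q,\qquad\psi=W(y_*)N(v_0),\qquad\xi_0=W(y_*)DN(v_0),\\
T=\max\{\tau,\eps^\delta h\},\qquad a_0=W(y_*)(T/h)^{q-1}.
\end{gather*}
Then $|v_0'|\le\tau$ and $|\ip{v_0}e|\le\vartheta\tau$. Comparison with $x=y_*$ gives $\psi\le C\tau+C\eps^3$. Hence
\begin{equation}\label{sizes}
T\le Ch,\qquad\eps^7\le a_0\le C,\qquad a_0\le\eps^5\ \text{ if }\tau<T,\qquad\psi=a_0\tau\ \text{ if }\tau=T.
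\end{equation}

We claim that
\begin{equation}\label{align}
|y_*-x_0|\le C\vartheta^3\qquad\text{if }d(y_*)\le Ch.
\end{equation}
This is clear if $v_0=0$. Otherwise we compare $x_0$ with $\pi y_*$. Since $H_{\pi y_*}(y_*)\le2$ and $N_{\pi y_*}\le C\vartheta^{-q}N$, we get $W(y_*)\le C\vartheta^{-q}$. Then \eqref{barrier} and the choice of $K$ give \eqref{align}.

Put $v_1=v_0'-\theta^{20}Te$. For $y\in\Ob$ with $|y-y_*|\le C\eps^{3\delta}$ we have $|W(y)/W(y_*)-1|\le\eps^\delta$. For such $y$, and $v\perp e$ with $|v|\le T$, Taylor's formula gives
\begin{equation}\label{freeze}
W(y)N(v_i+v)\le\psi+\ip{\xi_0}v+Ca_0|v|^2/T+\theta^{20}a_0T,\qquad i=0,1.
\end{equation}

\emph{Step 2: the case $d(y_*)\le\theta^7T$.} With a large constant $C_1$, put
\begin{gather*}
\xi=\xi_0'+g(y_*)e,\qquad a=C_1(|\xi|+a_0+\mu),\qquad S=\eps^{3\delta}a,\\
w=u(\cdot+v_1)-m-\psi-2\theta^{20}aT.
\end{gather*}
This is a configuration of boundary type. Indeed, $|\xi_0'|\le Ca_0$ gives $a\le C$, and $S\ge\eps^{-\delta}h\ge100T$. By \eqref{align}, $|\n-e|\le C\vartheta^3$ in $B_{2S}(y_*)$. Since $t_1=\vartheta^2T$, $m\ge2\mu$, and $u,g$ are Lipschitz, \eqref{bt} follows. Finally, \eqref{order} follows from the definition of $m$, \eqref{lambda} and \eqref{freeze}.

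The point $\hat y=x_*-v_1$ satisfies $|\hat y-y_*|\le2\vartheta T$ and $z(y_*)\le w(\hat y)+2\theta^{20}aT$. Lemma \ref{rigid} therefore gives
\begin{equation}\label{start}
\mu=o(a),\qquad\osc_{B_{2R}(y_*)\cap\Omega'}V=o(aR).
\end{equation}

Next we show that $a_0\le C|\xi|+o(a)$. If $\tau<T$, then $a_0\le\mu$ and there is nothing to prove. If $\tau=T$, let $\tilde x$ be the point of $\Ob$ nearest to $x_*-Rv_0/(4\tau)$. The latter point lies on the segment $[x_*,y_*]$, and so it is within $C\tau^2$ of $\Ob$. Thus
\[
W(y_*)N(\tilde x-y_*)\le\Big(1-\frac R{4\tau}\Big)\psi+\frac{Ca_0\tau^2}\vartheta\le\psi-\frac{a_0R}8.
\]
By maximality, $u^\lambda(x_*)-u^\lambda(\tilde x)\ge a_0R/8$. Now \eqref{lambda} and \eqref{start} give the bound for $a_0$.

It follows that $|\xi|\ge ca$. By \eqref{start} and Lemma \ref{flat}, $w$ is regular at $(y_*,R)$. Hence $Q(y_*)\le C\vartheta aT\le\theta^2at$, and $|DV(y_*)|\le\theta^2a$ by Lemma \ref{pin}. Proposition \ref{propagate} yields $\mu\le\eps^{-3\delta}T\le C\eps^{1-33\delta}$, which is false.

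\emph{Step 3: regularity in the case $d_*:=d(y_*)>\theta^7T$.} We have $d(x_*)\ge d_*/2$. This is clear if $d_*\ge4\tau$, and otherwise \eqref{align} gives $|d(x_*)-d_*|\le C\vartheta T$. So $W(y_*)N(\cdot-y_*)$, plus a constant, touches $u^\lambda$ from above at the interior point $x_*$. In particular $Du^\lambda(x_*)=\xi_0$.

If $\tau<T$, then by \eqref{sizes} the first and second derivatives of this test function at $x_*$ are at most $Ca_0/(\vartheta^2T)\le\eps^4$. By (P1) this gives $\lambda\le C\eps^{4(p-1)}$, which is false. So $\tau=T$. Since $\ip{\xi_0}{v_0}=q\psi$, the number $a=|\xi_0|$ satisfies $a_0\le a\le Ca_0/\vartheta$.

Take $\xi=\xi_0$, $S=\min\{d_*/10,\eps^{3\delta}\}$ and $w=u^\lambda(\cdot+v_0)-m-\psi-\theta^{20}a_0T$. By \eqref{freeze}, this is a configuration of interior type, with $\theta^8T$ in place of $T$. We have $Q(y_*)=\theta^{20}a_0T$ and $DV(y_*)=0$, so Proposition \ref{propagate} applies. It gives
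\begin{equation}\label{smooth}
|D^iu^\lambda|\le CaS_1^{1-i}\quad\text{in }B_{S_1}(x_*),\qquad i=2,3,\qquad S_1=\eps^{4\delta}d_*.
\end{equation}

\emph{Step 4: conclusion in this case.} In $H$ we replace $d$ by the distance to the exterior tangent ball at a boundary point nearest to $y_*$. This function is smooth, is at least $d$, and equals $d$ at $y_*$. By \eqref{barrier}, for all $|\nu|\le1$ we have at $y_*$
\begin{equation}\label{H}
H\le CK,\qquad L_\nu H\le-c\eps^{2\delta}d_*^{-2},\qquad\chi:=\varkappa\tau|DH|/H\le\eps^\delta.
\end{equation}
Let $X=D^2u^\lambda(x_*)$, $Y=|\Pi X|$, $M=\psi/\tau^2$ and $f=\lambda a^{2-p}$. With a small $c_2=c_2(n,p,q)$, put $\varrho=c_2/(M+Y)$ and $B=\varrho\,\Pi X$. Define
\[
\phi(y)=u^\lambda(y+v(y))-W(y)N(v(y)),\qquad v(y)=v_0+B(y-y_*).
\]
Then $z-\phi$ attains its minimum over $\overline B_\eps(y_*)$ at $y_*$. Since $d_*>\eps$, alternative (a) holds for some $\nu$.

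We first bound the consistency errors. By \eqref{smooth}, $|B|\le Y/M\le\tau/\ell$, where $\ell=\eps^{5\delta}d_*$. The range of $B$ lies in $e^\perp$, and the $i$-th derivatives of $N$ along $e^\perp$ are $O(N(v_0)\tau^{-i})$ near $v_0$. Also $|D^iW|\le CW\ell^{-i}$ and $\psi\le a\tau\le\theta^{-7}ad_*$. Therefore $\|D^2\phi\|\le\eps^{-11\delta}a/d_*$ and $\|D^3\phi\|\le\eps^{-16\delta}a/d_*^2$, so that
\begin{equation}\label{err}
\mathcal E:=\eps\|D^3\phi\|+\eps\|D^2\phi\||X|/a\le C\eps^{1-16\delta}a/d_*^2.
\end{equation}

At $y_*$ we compute $D\phi=\xi_0-N\,DW$ and
\begin{align*}
D^2\phi={}&X+2\varrho X\Pi X+B^TXB-WB^TD^2N\,B\\
&-DW\otimes B^TDN-B^TDN\otimes DW-N\,D^2W.
\end{align*}
In particular, $|\nu-\xi_0/a|\le C\chi+C\eps\|D^2\phi\|/a$. Note that $X\Pi X$ is nonnegative with trace $Y^2$, and that $|B^TXB|\le\varrho^2Y^3$. Using the equation for $u^\lambda$ and \eqref{tang}, we obtain
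\[
L_\nu\phi\ge f+2\varrho Y^2-C_2\varrho^2Y^2(Y+M)-C_2\chi(Y+f)-N\,L_\nu W-C\mathcal E,
\]
with $C_2=C_2(n,p,q)$. We take $c_2\le1/C_2$. Since $\chi$ is small, $f-C_2\chi f\ge0$. Treating the cases $Y\ge M$ and $Y\le M$ separately, we also find
\[
\varrho Y^2-C_2\chi Y\ge-C_3M\chi^2=-C_3\varkappa^2\psi|DH|^2/H^2,\qquad C_3=C_3(n,p,q).
\]
On the other hand,
\[
-N\,L_\nu W\ge-\varkappa\psi\frac{L_\nu H}H+\varkappa(1-\varkappa)\psi\frac{|DH|^2}{H^2}.
\]
We now fix $\varkappa$ so that $C_3\varkappa\le1-\varkappa$. Since $\psi\ge c\vartheta a\eps^\delta h$, \eqref{H} gives
\[
L_\nu\phi\ge\frac{c\psi\eps^{2\delta}}{Kd_*^2}-C\mathcal E\ge\eps^{1-26\delta}\frac a{d_*^2}-C\mathcal E.
\]
In view of \eqref{err}, this contradicts (a). Hence $m<2\mu$.
\end{proof}

\begin{proof}[Proof of part (ii) and of the estimate in part (iii)]
First let $G$ be Lipschitz, and let $u$ be as above. A viscosity supersolution $z$ is an $\eps$-supersolution for every $\eps$, so Theorem \ref{compare} gives $u\le z$. By symmetry, every subsolution lies below $u$. Applying the theorem to $\pm u_\eps$, and using $\|u_\eps\|_\infty\le\|G\|_\infty$ when $\eps\ge\eps_\delta$, we get
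\begin{equation}\label{rate}
\|u_\eps-u\|_\infty\le C_\delta\|G\|_{C^{0,1}}\eps^{1-34\delta}.
\end{equation}

Now let $G$ be continuous and $\tilde G$ Lipschitz. If $z$ is a supersolution for $G$, then $z+\|G-\tilde G\|_\infty$ is one for $\tilde G$, and similarly for subsolutions. Letting $\tilde G\to G$ gives the comparison principle. So all subsequential limits of $u_\eps$ coincide, which proves (ii).

If $\|G\|_{C^{0,\sigma_0}}\le1$, extension and mollification give $\tilde G$ with $\|G-\tilde G\|_\infty\le C\eps^{\sigma_0}$ and $\|\tilde G\|_{C^{0,1}}\le C\eps^{\sigma_0-1}$. Lemma \ref{exist}, the comparison principle and \eqref{rate} yield $\|u_\eps-u\|_\infty\le C_\delta\eps^{\sigma_0-34\delta}$. Since $\delta$ is arbitrary, the estimate in (iii) follows.
\end{proof}

\section{Optimality of the estimates}\label{sec:opt}

Two examples complete the proof of the Main Theorem. The first shows that the logarithm in part (i) is necessary for every $p$.

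\begin{proposition}
Let $\Omega$ be symmetric in $x_1$, with $\Omega\cap B_2=B_2\cap\{x_n>0\}$. For small $\delta>0$, let $G=\max\{-1,\min\{1,x_1/\delta\}\}$. Then $u_\eps(2\delta e_1)-u_\eps(0)\ge c\,\delta\log(1/\delta)$ for all sufficiently small $\eps$, with $c>0$ independent of $\delta$.
\end{proposition}

\begin{proof}
By part (ii) it suffices to prove this for $u$. By uniqueness, $u$ is odd in $x_1$. Also $u\ge0$ on $\{x_1\ge0\}$: by the strong maximum principle a negative minimum would be attained on $\partial\Omega\cap\{x_1>0\}$, and there a constant test function gives $u\ge G\ge0$.

On $D=B_1\cap\{x_1>0,\ x_n>0\}$ put $r=(x_1^2+x_n^2)^{1/2}$ and
\[
w=x_1\log(1/r)+K(r-x_1-x_n)-|x|^2.
\]
Since $D^2r\ge0$ has trace $1/r$, we have $L_\nu w\ge(K-C)/r-C>0$ for large $K$. Moreover, $w\le1$ in $D$, $w\le0$ where $x_1=0$ or $|x|=1$, and $\ip\n{Dw}=K$ where $x_n=0<x_1$. If $c(K+\gamma)<\gamma$, it follows that $cw-u(\cdot+\delta e_1)$ cannot have a positive maximum on $\overline D$. Hence $u(2\delta e_1)\ge c\delta(\log(1/\delta)-\delta)$, while $u(0)=0$.
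\end{proof}

The second example shows that the exponent in part (iii) cannot exceed $\sigma_0$.

\begin{proposition}
Let $G=d^{\sigma_0}$ with $0<\sigma_0\le1$. Then $u=0$ and $\min u_\eps\ge c\eps^{\sigma_0}$.
\end{proposition}

\begin{proof}
Since $G=0$ on $\partial\Omega$, we have $u=0$. Suppose that $m=\min u_\eps\le c_1\eps^{\sigma_0}$ with $c_1$ small. The function $v=u_\eps-m\ge0$ solves \eqref{dpp} with datum $G-m$, so $v\ge c\eps^{1+\sigma_0}$ on the strip $\{\eps/4\le d\le\eps/2\}$. Let $x$ be a zero of $v$ for which $d(x)$ is smallest.

If $d(x)>\eps/2$, then $G(x)\ge m$, and \eqref{dpp} forces $v=0$ on $B_\eps(x)\cap\Omega$. This contradicts the choice of $x$. If $d(x)\le\eps/2$, the strip fills a fixed fraction of $B_\eps(x)$. Then $0=v(x)\ge c\eps^{1+\sigma_0}-C\eps m>0$, again a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} S.~N. Armstrong and C.~K. Smart, \emph{An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions}, Calc. Var. Partial Differential Equations 37 (2010).
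\bibitem{ALPR} \'A. Arroyo, H. Luiro, M. Parviainen and E. Ruosteenoja, \emph{Asymptotic Lipschitz regularity for tug-of-war games with varying probabilities}, Potential Anal. 53 (2020).
\bibitem{BD} G. Barles and F. Da Lio, \emph{Local $C^{0,\alpha}$ estimates for viscosity solutions of Neumann-type boundary value problems}, J. Differential Equations 225 (2006).
\bibitem{Caf} L.~A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. I}, Rev. Mat. Iberoamericana 3 (1987).
\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983).
\bibitem{Han1} J. Han, \emph{Tug-of-war games related to oblique derivative boundary value problems with the normalized $p$-Laplacian}, arXiv:2405.14568.
\bibitem{Han2} J. Han, \emph{Tug-of-war games associated with boundary value problems involving derivatives}, arXiv:2412.01151.
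\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).
\bibitem{JLM} P. Juutinen, P. Lindqvist and J.~J. Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001).
\bibitem{LA} E. Le Gruyer and J.~C. Archer, \emph{Harmonious extensions}, SIAM J. Math. Anal. 29 (1998).
\bibitem{LP1} M. Lewicka and Y. Peres, \emph{The Robin mean value equation I: A random walk approach to the third boundary value problem}, Potential Anal. (2023).
\bibitem{LP2} M. Lewicka and Y. Peres, \emph{The Robin mean value equation II: Asymptotic H\"older regularity}, Potential Anal. (2023).
\bibitem{LZ} D. Li and K. Zhang, \emph{Regularity for fully nonlinear elliptic equations with oblique boundary conditions}, Arch. Ration. Mech. Anal. 228 (2018).
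\bibitem{LuP2} H. Luiro and M. Parviainen, \emph{Gradient walk and $p$-harmonic functions}, Proc. Amer. Math. Soc. 145 (2017).
\bibitem{LuP1} H. Luiro and M. Parviainen, \emph{Regularity for nonlinear stochastic games}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).
\bibitem{MPR} J.~J. Manfredi, M. Parviainen and J.~D. Rossi, \emph{On the definition and properties of $p$-harmonious functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012).
\bibitem{PS} Y. Peres and S. Sheffield, \emph{Tug-of-war with noise: a game-theoretic view of the $p$-Laplacian}, Duke Math. J. 145 (2008).
\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).
\end{thebibliography}

\end{document}
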